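\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\Hk}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[The multiplicative golden mean shift: a short proof]{A short proof that the multiplicative golden mean shift has infinite Hausdorff measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Peres and Solomyak proved that the set of reals in $[0,1]$ whose binary digits satisfy $x_kx_{2k}=0$ has non-$\sigma$-finite Hausdorff measure in its dimension $s$. They showed that this persists for the gauge $t^s\exp[-c|\log t|/(\log|\log t|)^2]$ with $c$ small, and that the exponent $2$ cannot be lowered. We derive these results from one elementary entropy identity. The same argument finds the exact value of $c$ at which the measure drops from infinity to zero.
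\end{abstract}

\maketitle

\section{Introduction}

The multiplicative golden mean shift is the set
$$
\Xi_G:=\Bigl\{\sum_{k=1}^\infty x_k2^{-k}:\ x_k\in\{0,1\},\ x_kx_{2k}=0\ \text{ for every } k\ge1\Bigr\}.
$$
Its Minkowski dimension, $0.82429\ldots$, was computed by Fan, Liao and Ma \cite{FLM}. Kenyon, Peres and Solomyak \cite{KPS1,KPS2} then found that its Hausdorff dimension is the smaller number
$$
s:=-\log_2p=0.81137\ldots,\qquad\text{where } p\in(0,1) \text{ solves } p^3=(1-p)^2.
$$
The size of $\Xi_G$ in this dimension is described by the gauge functions given, for small $t>0$, by
$$
\phi_c(t)=t^s\exp\Bigl[-c\,\frac{|\log t|}{(\log|\log t|)^2}\Bigr],\qquad
\psi_\theta(t)=t^s\exp\Bigl[-\frac{|\log t|}{(\log|\log t|)^\theta}\Bigr].
$$
Throughout, $\log$ is the natural logarithm and $\Hk^\phi$ is the Hausdorff measure with gauge $\phi$.

\begin{theorem}[Peres and Solomyak \cite{PS}]\label{th-PS}
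{\bf (i)} The set $\Xi_G$ has infinite, non-$\sigma$-finite measure with respect to $\Hk^s$, and also with respect to $\Hk^{\phi_c}$ for all sufficiently small $c>0$.

{\bf (ii)} For every $\theta<2$ we have $\Hk^{\psi_\theta}(\Xi_G)=0$.
\end{theorem}

The purpose of this note is to give a short proof of Theorem~\ref{th-PS}. The proof yields a sharper statement.

\begin{theorem}\label{th-main}
Let
$$
c_*:=\frac{p(1-p)(\log p)^2\log 2}{(3-p)^3}=0.00374\ldots
$$

{\bf (i)} If $0<c<c_*$, then $\Xi_G$ has infinite, non-$\sigma$-finite $\Hk^{\phi_c}$-measure.

{\bf (ii)} If $c>c_*$, then $\Hk^{\phi_c}(\Xi_G)=0$.
\end{theorem}

Theorem~\ref{th-PS} follows, because for any $c>0$ and $\theta<2$ we have $\psi_\theta(t)\le\phi_c(t)\le t^s$ when $t$ is small. The equality $\dim_H(\Xi_G)=s$ follows as well; it is not used in the proof. The endpoint $c=c_*$ belongs to case (i), as we show at the end of Section~\ref{sec-lower}.

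\medskip

\noindent{\bf Remarks.} 1. For the lower bound, Peres and Solomyak perturb the optimal measure of \cite{KPS1} by an amount of order $1/\log n$ at scale $n$, following the work of Peres \cite{Peres} on Bedford--McMullen carpets. We keep this idea. In \cite{PS} the perturbation is constant along each progression $i,2i,4i,\ldots$, which leads to a recurrence for entropy polynomials and to a series whose sign is checked by computer. Here it is constant on each dyadic block of positions, and the gain in entropy can be read off from the identity (\ref{eq-key}) below.

2. For the upper bound, \cite{PS} splits the set into three parts and treats them by a density theorem and large deviation estimates. We use a single cover, counted by binomial coefficients, together with (\ref{eq-key}). That identity is an entropy form of the telescoping formula in \cite[Section 2]{KPS1}. The principle of weighing the telescoping term against the cost of an atypical digit frequency is already present in \cite{Peres} and \cite[Section 4]{PS}.

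3. Qiu and Wang \cite{QW} recently extended Peres's non-$\sigma$-finiteness theorem to self-affine sets coded by subshifts with weak specification. Their gauges have the correction factor $\exp(-\eps|\log t|^\beta)$, with $\beta<1$. For $\Xi_G$ we know of no earlier proof of Theorem~\ref{th-PS} other than that of \cite{PS}, and of no earlier determination of $c_*$.

\section{Preliminaries and the plan of the proof}

A binary sequence with $x_kx_{2k}=0$ for all $k$ cannot end in an infinite string of ones, so we may identify each point of $\Xi_G$ with its digit sequence. Write $x_1^n=x_1\ldots x_n$. The cylinder $[x_1^n]$, consisting of the points of $\Xi_G$ with these initial digits, is the intersection of $\Xi_G$ with a half-open dyadic interval of length $2^{-n}$. Put
$$
q:=1-p=p^{3/2},\qquad \lambda:=-\log p,\qquad K:=\frac{(2+q)^3}{4pq},\qquad \gamma:=\frac{\lambda^2}{4K}=\frac{c_*}{\log2}.
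$$
The increasing function $t^3-(1-t)^2$ changes sign between $\frac12$ and $\frac34$, so $\frac14<q<\frac12$. By the definition of $\phi_c$,
\begin{equation}\label{eq-gauge}
-\frac1n\log\phi_c(2^{-n})=\lambda+\frac{c/\log2}{(\log_2n)^2}+O\Bigl(\frac1{(\log n)^3}\Bigr),
\end{equation}
and the same holds with $2^{-n-1}$ in place of $2^{-n}$.

We need the mass distribution principle in the following standard form (compare \cite{RT}).

\begin{lemma}\label{lem-mass}
Let $\phi$ be a gauge function and $\Prob$ a Borel probability measure on $\Xi_G$. If $\Prob[x_1^n]/\phi(2^{-n-1})\to0$ for $\Prob$-a.e.\ $x$, then $\Xi_G$ is not $\sigma$-finite for $\Hk^\phi$.
\end{lemma}

\begin{proof}
Regard $\Prob$ as an outer measure. Fix $\eps>0$, and let $A_m$ be the set of $x$ such that $\Prob[x_1^n]\le\eps\phi(2^{-n-1})$ for all $n\ge m$. Then $A_m$ contains no atoms, and $\Prob(A_m)\to1$. A set $U$ with $2^{-n-1}<\diam U\le2^{-n}$ meets at most two cylinders of length $n$, so $\Prob(U\cap A_m)\le2\eps\phi(\diam U)$ if $n\ge m$. Summing over fine covers gives $\Prob(E\cap A_m)\le2\eps\Hk^\phi(E)$ for every $E\subset\Xi_G$. Letting $m\to\infty$ and then $\eps\to0$, we see that sets of finite $\Hk^\phi$-measure are $\Prob$-null. Hence countably many of them cannot cover $\Xi_G$.
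\end{proof}

Given $x\in\Xi_G$, call a position $k$ {\em forced} if $k$ is even and $x_{k/2}=1$, and {\em free} otherwise. When the digits are chosen from left to right, a forced position must receive $0$, while a free position may receive either digit. If a fraction $f$ of the first $n$ positions are free, and a fraction $r$ of these carry a $1$, then exactly $rfn$ of the first $2n$ positions are forced. This motivates the next definition.

A {\em profile} is a sequence $(f_j,r_j)_{j\ge0}$ in $[\frac12,1]\times[0,1]$ such that
\begin{equation}\label{eq-profile}
f_{j+1}=1-\tfrac12r_jf_j\qquad\text{for all } j\ge0.
\end{equation}
Its {\em entropy at level $j$} is
$$
h_j:=f_jH(r_j),\qquad\text{where } H(r):=-r\log r-(1-r)\log(1-r).
$$
We compare each profile with the constant profile $(f_*,q)$, where $f_*:=2/(2+q)$. To do so, set
$$
v_j:=f_j-f_*,\qquad \bar v_j:=\frac{qv_j+2v_{j+1}}{2+q},\qquad
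D(r):=r\log\frac rq+(1-r)\log\frac{1-r}{p}.
$$
Since $D(q)=D'(q)=0$ and $D''(r)=\frac1{r(1-r)}\ge4$, we have for $r\in[0,1]$
\begin{equation}\label{eq-D}
D(r)\ge2(r-q)^2,\qquad D(r)=\Bigl(\frac1{2pq}+O(|r-q|)\Bigr)(r-q)^2.
\end{equation}

\begin{lemma}\label{lem-key}
Every profile satisfies
\begin{align}
h_j&=\lambda+\lambda(v_j-v_{j+1})-f_jD(r_j),\label{eq-key}\\
f_j(q-r_j)&=(2+q)\,\bar v_j,\label{eq-r}\\
f_jD(r_j)&=\bigl(K+O(|v_j|+|v_{j+1}|)\bigr)\,\bar v_j^{\,2}.\label{eq-cost}
\end{align}
\end{lemma}

\begin{proof}
From $q=p^{3/2}$ we get
$$
H(r)+D(r)=-r\log q-(1-r)\log p=\lambda(1+r/2).
$$
Take $r=r_j$, multiply by $f_j$, and use $r_jf_j/2=1-f_{j+1}$ to obtain (\ref{eq-key}). Next,
$f_j(q-r_j)=qf_j+2f_{j+1}-2=qv_j+2v_{j+1}$, which is (\ref{eq-r}). Substituting this in (\ref{eq-D}) gives (\ref{eq-cost}), since $1/f_j=1/f_*+O(|v_j|)$ and $(2+q)^2/(2pqf_*)=K$.
\end{proof}

Thus a profile gains entropy when $v_j$ decreases, and pays a quadratic cost for staying away from the constant profile. For $v_j=a/j$ the net gain is asymptotically $(\lambda a-Ka^2)/j^2$, and the maximum of $\lambda a-Ka^2$ is $\gamma$. In Section~\ref{sec-lower} we turn the maximizing choice into a measure, which gives part (i) of Theorem~\ref{th-main}.

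\begin{proposition}\label{prop-lower}
There is a Borel probability measure $\Prob$ on $\Xi_G$ such that, for every $b\in(0,\gamma)$ and $\Prob$-a.e.\ $x$,
$$
-\log\Prob[x_1^n]\ge\lambda n+\frac{bn}{(\log_2n)^2}-O(n^{2/3})\qquad\text{as } n\to\infty.
$$
\end{proposition}

In Section~\ref{sec-upper} we show that no profile does better, and deduce part (ii) by counting words.

\begin{proposition}\label{prop-upper}
For every profile and every $b>\gamma$, there are infinitely many $j$ with $h_j\le\lambda+b/j^2$.
\end{proposition}

Besides the Borel--Cantelli lemma, we quote only the following classical bound.

\begin{lemma}[Hoeffding \cite{Hoeffding}]\label{lem-hoeff}
If $S$ is a sum of at most $n$ independent random variables with values in $[0,L]$, then
$\Prob(|S-\Exp S|\ge t)\le2\exp(-2t^2/(nL^2))$ for all $t>0$.
\end{lemma}

\section{Lower bound for Hausdorff measure}\label{sec-lower}

Divide the positions into the blocks $B_j=\{2^j,\ldots,2^{j+1}-1\}$, $j\ge0$, and let $j(k)=\lfloor\log_2k\rfloor$ be the index of the block containing $k$. Given a profile, take independent $\{0,1\}$-valued random variables $\xi_k$ with means $r_{j(k)}$. Define successively $x_k=\xi_k$ if $k$ is free and $x_k=0$ if $k$ is forced. Let $\Prob$ be the law of the resulting point $x\in\Xi_G$.

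\begin{lemma}\label{lem-meas}
If $\frac14\le r_j\le\frac12$ for all $j$, then for $\Prob$-a.e.\ $x$,
$$
-\log\Prob[x_1^n]=\sum_{k=1}^nh_{j(k)}+O(n^{2/3}).
$$
\end{lemma}

\begin{proof}
We first check that $f_j$ is essentially the expected density of free positions in $B_j$. Let $\pi_k$ be the probability that $k$ is free, and put $d_k=\pi_k-f_{j(k)}\in[-1,1]$. For $k\in B_j$ we have $\pi_{2k}=1-r_j\pi_k$ and $\pi_{2k+1}=1$, so (\ref{eq-profile}) gives
$$
d_{2k}+d_{2k+1}=-r_jd_k.
$$
An initial segment of $B_{j+1}$ consists of the pairs $\{2k,2k+1\}$, with $k$ in a (possibly empty) initial segment of $B_j$, and at most one more position. Since $r_j\le\frac12$, induction on $j$ shows that
\begin{equation}\label{eq-disc}
\Bigl|\sum_{k\in I}d_k\Bigr|\le2\qquad\text{for every initial segment $I$ of every block.}
\end{equation}

Now write $S_n:=-\log\Prob[x_1^n]=Y_1+\cdots+Y_n$, where $Y_k=0$ if $k$ is forced, and
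$$
Y_k=-\xi_k\log r_{j(k)}-(1-\xi_k)\log(1-r_{j(k)})
$$
if $k$ is free. The event that $k$ is free is independent of $\xi_k$, so
$$
\Exp Y_k=\pi_kH(r_{j(k)})=h_{j(k)}+d_kH(r_{j(k)}).
$$
Applying (\ref{eq-disc}) in each block, we obtain $\Exp S_n=\sum_{k\le n}h_{j(k)}+O(\log n)$.

Finally, group the $Y_k$ according to the progression $\{i,2i,4i,\ldots\}$, with $i$ odd, that contains $k$. Each group depends only on the variables $\xi_k$ indexed by its own progression. It has at most $\log_2(2n)$ terms, all in $[0,\log4]$. Hence Lemma~\ref{lem-hoeff} applies with $L=2\log(2n)$, and
$$
\Prob\bigl(|S_n-\Exp S_n|\ge n^{2/3}\bigr)\le2\exp\Bigl[-\frac{n^{1/3}}{2\log^2(2n)}\Bigr].
$$
These probabilities have a finite sum, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-lower}]
Let $a=\lambda/(2K)$. Put $f_j=f_*+a/(j+j_0)$, and define $r_j$ by (\ref{eq-profile}). If the constant $j_0$ is large, all the pairs $(f_j,r_j)$ are close to $(f_*,q)$, so they form a profile with $\frac14\le r_j\le\frac12$. We have $v_j-v_{j+1}\sim a/j^2$ and $\bar v_j\sim a/j$. By (\ref{eq-key}) and (\ref{eq-cost}),
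$$
h_j=\lambda+\frac{\lambda a-Ka^2+o(1)}{j^2}=\lambda+\frac{\gamma+o(1)}{j^2}.
$$
Given $b\in(0,\gamma)$, there is therefore a $k_0$ such that
$$
h_{j(k)}\ge\lambda+\frac b{j(k)^2}\ge\lambda+\frac b{(\log_2n)^2}\qquad\text{whenever } k_0\le k\le n.
$$
Sum over $k$ and apply Lemma~\ref{lem-meas}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}(i)]
Choose $b$ with $c/\log2<b<\gamma$. By Proposition~\ref{prop-lower} and (\ref{eq-gauge}), $\Prob[x_1^n]/\phi_c(2^{-n-1})\to0$ for $\Prob$-a.e.\ $x$, so Lemma~\ref{lem-mass} applies.
\end{proof}

\noindent{\bf Remark.} The endpoint $c=c_*$, which is not needed for Theorem~\ref{th-PS}, only requires a different profile. Take $v_j=g(j+j_0)$ with $j_0$ large, where $g(t)=\frac at\bigl(1+\frac1{\log t}\bigr)$. Since $\lambda a=2\gamma$ and $Ka^2=\gamma$, Lemma~\ref{lem-key} gives
$$
h_j-\lambda=-\lambda g'(j)-Kg(j)^2+O(j^{-3})=\frac\gamma{j^2}+\frac\gamma{(j\log j)^2}+O(j^{-3}).
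$$
For large $j$ this exceeds the decreasing function $\gamma j^{-2}+j^{-5/2}$. With $\ell=\log_2n$, Lemma~\ref{lem-meas} now yields, almost surely,
$$
-\log\Prob[x_1^n]\ge n(\lambda+\gamma\ell^{-2}+\ell^{-5/2})-O(n^{2/3}).
$$
By (\ref{eq-gauge}) and Lemma~\ref{lem-mass}, the set $\Xi_G$ is not $\sigma$-finite for $\Hk^{\phi_{c_*}}$.

\section{Upper bound for Hausdorff measure}\label{sec-upper}

The next argument is a discrete version of the Riccati proof of a classical fact \cite{Kneser}: solutions of $y''+\beta t^{-2}y=0$ oscillate when $\beta>\frac14$. In our setting $\beta=b/(4\gamma)$.

\begin{proof}[Proof of Proposition~\ref{prop-upper}]
Suppose that the assertion fails. Then by (\ref{eq-key}), for all large $j$,
\begin{equation}\label{eq-contra}
\lambda(v_j-v_{j+1})>f_jD(r_j)+\frac b{j^2}.
\end{equation}
The bounded sequence $(v_j)$ is thus eventually decreasing, so it converges, and the left side of (\ref{eq-contra}) tends to $0$. Hence $D(r_j)\to0$, and $r_j\to q$ by (\ref{eq-D}). Now (\ref{eq-r}) shows that the limit of $(v_j)$ is $0$. Consequently $\bar v_j>v_{j+1}>0$ for large $j$.

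Since $b>\lambda^2/(4K)$, we can fix $K'\in(0,K)$ with $\eta:=b-\lambda^2/(4K')>0$. For large $j$, (\ref{eq-cost}), (\ref{eq-contra}) and the inequality of arithmetic and geometric means give
$$
\lambda(v_j-v_{j+1})>K'v_{j+1}^2+\frac{\lambda^2}{4K'j^2}+\frac\eta{j^2}\ \ge\ \frac{\lambda v_{j+1}}j+\frac\eta{j^2}.
$$
Multiplying by $j/\lambda$ and rearranging, we get
$$
(j+1)v_{j+1}<jv_j-\frac\eta{\lambda j}.
$$
The harmonic series diverges, so $jv_j\to-\infty$. This is impossible, as $v_j>0$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}(ii)]
Choose $b$ with $\gamma<b<c/\log2$. Call a word $u$ {\em admissible} if it is an initial segment of a point of $\Xi_G$. Let $F(u)$ be the number of its free positions and $N(u)$ the number of its ones. Let $W_j$ be the set of admissible words $u$ of length $2^j$ such that
$$
F(u)\,H\bigl(N(u)/F(u)\bigr)\le2^j(\lambda+b/j^2).
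$$

Take any $x\in\Xi_G$. All odd positions are free, all ones occupy free positions, and $F(x_1^{2n})=2n-N(x_1^n)$. Therefore
$$
f_j=2^{-j}F(x_1^{2^j}),\qquad r_j=N(x_1^{2^j})/F(x_1^{2^j})
$$
is a profile, and Proposition~\ref{prop-upper} says that $x_1^{2^j}\in W_j$ for infinitely many $j$. So for every $m$, the cylinders $[u]$ with $u\in\bigcup_{j\ge m}W_j$ cover $\Xi_G$.

It remains to count $W_j$. Whether a position is free depends only on earlier digits, so an admissible word of given length can be reconstructed from the list of its digits at free positions. The number of such words with $F(u)=F$ and $N(u)=N$ is thus at most
$$
\binom FN\le e^{FH(N/F)},
$$
where the inequality is $\binom FNr^N(1-r)^{F-N}\le1$ with $r=N/F$. There are at most $(2^j+1)^2$ pairs $(F,N)$, so $\#W_j\le(2^j+1)^2\exp[2^j(\lambda+b/j^2)]$. By (\ref{eq-gauge}),
$$
\#W_j\cdot\phi_c(2^{-2^j})\le(2^j+1)^2\exp\Bigl[-\Bigl(\frac c{\log2}-b+o(1)\Bigr)\frac{2^j}{j^2}\Bigr].
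$$
The right side is summable in $j$, and a cylinder of length $2^j$ has diameter at most $2^{-2^j}$. Hence
\[
\Hk^{\phi_c}(\Xi_G)\le\lim_{m\to\infty}\sum_{j\ge m}\#W_j\cdot\phi_c(2^{-2^j})=0.\qedhere
\]
\end{proof}

\end{document}
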